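\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\Large A Short Proof of Linear-Time Recognition of Probe Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of a probe interval graph are divided into probes and non-probes
and correspond to intervals on a line. Two vertices are adjacent when their
intervals meet, unless both are non-probes. McConnell and Nussbaum proved that,
given the division, such a graph can be recognized and its intervals found in
linear time. We give a short proof of their theorem. Once the maximal cliques of
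the probes are suitably ordered, an explicit formula gives intervals for all
vertices except the simplicial non-probes. The Helly property then reduces the
placement of these to one more ordering problem. The only algorithms we import
are the classical ones for interval graphs and the consecutive-ones property.
\end{abstract}

\section{Introduction}

An {\em interval graph} records which pairs of intervals, in a finite collection
on a line, have a point in common. Benzer used such graphs to test whether
genetic material is arranged linearly~\cite{Ben59}, and Booth and Lueker showed
how to recognize them in linear time~\cite{BL76}.

A {\em probe interval graph} records only part of this information. Some of the
intervals are designated as {\em probes}, and an intersection is recorded only if
it involves a probe. Zhang introduced the class for the physical mapping of
DNA~\cite{Zhang94}; see~\cite{MWZ98,GolT04} for its basic theory. In the
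{\em partitioned} recognition problem we are given a graph with $n$ vertices and
$m$ edges, together with its set of probes, and must find suitable intervals or
report that there are none.

Johnson and Spinrad solved the problem in $O(n^2)$ time~\cite{JS01}, and
McConnell and Spinrad in $O(n+m\log n)$ time~\cite{MS02}. Uehara described a
slower algorithm that aims to represent all solutions~\cite{U04}. The bound
$O(n+m)$ is due to McConnell and Nussbaum~\cite{MN15}. Theirs remains the
standard reference (see, for example,~\cite{GL26}), and we know of no other
linear-time algorithm. The simultaneous interval representation algorithm of
Rutter and Stumpf~\cite{RS23} also solves the problem, but its time bound then
counts the subgraph induced by the probes once for every non-probe.

In this paper we give a shorter proof of the main theorem of~\cite{MN15}
(Theorem~\ref{thm:main} below). We keep the plan of McConnell and Nussbaum: order
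the cliques of the probes under {\em binding constraints}, represent everything
but the simplicial non-probes, and add those by solving a {\em consecutive-ones
probe matrix problem}. These notions, the sets $Q(v)$ and the idea of tautness
are theirs. We also use the {\em enhanced graph} of Zhang~\cite{Zhang94,MWZ98},
which Uehara constructs explicitly and of which~\cite{MN15} uses a variant.
The proof becomes shorter in three places. (Section numbers of~\cite{MN15} refer
to the arXiv version.)

\begin{itemize}
\item They prove the binding constraints sufficient by following a PQ tree
through a sequence of column deletions, and then insert the missing columns
(Sections~5.3.1 and~5.4). We write down each endpoint by counting neighbors, and
verify the formula directly (Lemma~\ref{lem:formula}).

\item They develop a theory of normal models, classify the columns of these
models into three types, and prove that two of the types are invariant
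(Section~4.2). We need none of this. It is enough that all taut models have the
same intersection graph (Lemma~\ref{lem:enhanced}).

\item They treat two kinds of binding constraints and thin each to a set of
mutually minimal pairs (Section~5.2). We have one kind, and let the larger set of
each pair pay for it (Lemma~\ref{lem:pairs}).
\end{itemize}

No lemma of~\cite{MN15} is assumed. That paper also has a second theorem, on
testing whether the model is unique, which we do not revisit.

\section{Preliminaries}

\subsection{Notation}

The input is a graph $G=(P,N,E)$ with probes $P$ and an independent set $N$ of
non-probes. We assume $P\neq\emptyset$, since the problem is otherwise trivial.
The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. A {\em clique} is
an inclusion-maximal complete set. A non-probe is {\em simplicial} if its
neighborhood is complete or empty. We write $N_S$ for the set of simplicial
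non-probes and $N'$ for $N\setminus N_S$.

A {\em model} of $G$ gives each vertex $v$ a closed interval
$I_v=[\ell(v),r(v)]$, so that two vertices, at least one of them a probe, are
adjacent exactly when their intervals meet. We use two facts about intervals
throughout. Pairwise intersecting intervals have a common point (the {\em Helly
property}). An interval that meets two disjoint intervals contains the closed gap
between them.

A proposed model with integer endpoints of size $O(n^2)$ can be checked in
$O(n+m)$ time. Radix sort the endpoints, and count in one sweep the intersecting
pairs that include a probe. Then check that this count equals the number of
edges, and that every edge joins intersecting intervals.

\subsection{Orderings and PQ trees}

An ordering of a set $X$ {\em respects} a family $\cA$ of subsets of $X$ if each
member of $\cA$ is consecutive in it. Let $\|\cA\|=\sum_{A\in\cA}(1+|A|)$.
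Note that the union of two intersecting consecutive sets is consecutive.

A {\em PQ tree} on $X$ is a rooted ordered tree with leaf set $X$, whose internal
nodes have at least two children and are marked P or Q. We may permute the
children of a P node and reverse the children of a Q node. The tree {\em admits}
the leaf orders obtainable in this way. We identify a node with the set of leaves
below it.

\begin{theorem}[Booth and Lueker~\cite{BL76}, using~\cite{FG65,RTL76}]
\label{thm:BL}
\leavevmode
\begin{enumerate}
\item In $O(|X|+\|\cA\|)$ time one can either find that no ordering of $X$
respects $\cA$, or build a PQ tree that admits exactly the orderings that do.
\item In linear time one can decide whether a graph is an interval graph and, if
it is, list its cliques in an order in which the cliques containing any given
vertex are consecutive.
\end{enumerate}
\end{theorem}

\section{Overview}

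The algorithm has two stages. The first finds a model of $G-N_S$ in which the
non-probes are as short as possible (Section~\ref{sect:first}). This model may
leave no place for the simplicial non-probes. However, its intersection graph
$G^*$ depends only on $G$, so the cliques of $G^*$ tell us about every model.
The second stage reorders these cliques, together with one new element for each
simplicial non-probe, and reads a model of $G$ from the result
(Sections~\ref{sect:probeMatrix} and~\ref{sect:second}). The graph $G^*$ may have
quadratically many edges, and we never list them.

\section{Initial steps and observations}

\subsection{Taut models}

\begin{definition}
A model of $G-N_S$ is {\em taut} if no left endpoint of a probe equals a right
endpoint of a probe, and every $x\in N'$ has
\begin{equation}\label{eq:taut}
I_x=\Bigl[\,\min_{p\in N(x)} r(p),\ \max_{p\in N(x)}\ell(p)\,\Bigr].
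\end{equation}
The {\em enhanced graph} $G^*$ is obtained from $G-N_S$ by joining every two
non-probes that have two nonadjacent common neighbors.
\end{definition}

Whenever the probes are correctly represented, each $x\in N'$ has two neighbors
with disjoint intervals. The minimum in~(\ref{eq:taut}) is then less than the
maximum, and the interval~(\ref{eq:taut}) meets the interval of every neighbor
of $x$.

\begin{lemma}\label{lem:taut}
If $G$ has a model, then it has one whose restriction to $G-N_S$ is taut.
\end{lemma}
\begin{proof}
Lengthen every probe at both ends by the same small amount. This creates no new
intersections and separates the left endpoints of probes from the right ones.
For $x\in N'$, the interval~(\ref{eq:taut}) is contained in the interval of $x$
and still meets all its neighbors, so it can replace that interval.
\end{proof}

\begin{lemma}\label{lem:enhanced}
The intersection graph of every taut model of $G-N_S$ is $G^*$. Given such a
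model with its endpoints sorted, the cliques of $G^*$ can be listed in $O(n+m)$
time.
\end{lemma}
\begin{proof}
Let $x,y\in N'$. If they have two nonadjacent common neighbors, then $I_x$ and
$I_y$ both contain the gap between those neighbors. Conversely, if $I_x$ meets
$I_y$, then tautness gives $I_x\cap I_y=[r(p),\ell(q)]$ for probes $p,q$ with
$r(p)<\ell(q)$. These are nonadjacent common neighbors of $x$ and $y$.

The intervals of a clique $K$ of $G^*$ have a leftmost common point, which by
tautness is an endpoint of a probe $p$. By maximality, $K$ consists of all the
vertices that cover this point. So $K\subseteq N[p]$, and each probe serves at
most two cliques. Hence the cliques have total size $O(n+m)$. To list them, sweep
the endpoints, taking left before right at ties, and output the current set of
intervals just before each right endpoint that directly follows a left one.
\end{proof}

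\subsection{Finding $N_S$ and the sets $Q(v)$}

Let $\cC$ be the set of cliques of $G[P]$. For every vertex $v$, let
\[
Q(v)=\{C\in\cC \mid C\subseteq N[v]\}.
\]
For a probe $p$, this is the set of cliques that contain $p$. A {\em clique
ordering} is an ordering $C_1,\dots,C_k$ of $\cC$ in which $Q(p)$ is consecutive
for every probe $p$. Given one, let $f(p)$ and $g(p)$ be the first and last
indices of cliques containing $p$. Two probes are adjacent exactly when their
ranges of indices meet. Since no clique contains another, each $C_i$ contains a
probe with $f(p)=i$ and a probe with $g(p)=i$. For a non-probe $x$ that has
neighbors, let
\[
\alpha(x)=\min_{p\in N(x)} g(p), \qquad \beta(x)=\max_{p\in N(x)} f(p).
\]
Then $x\in N'$ if and only if $\alpha(x)<\beta(x)$, which identifies $N_S$ in
linear time. We find the sets $Q(v)$ by the sweep used in~\cite{MN15}.

\begin{lemma}\label{lem:Q}
Given a clique ordering, all the sets $Q(v)$ can be listed in $O(n+m)$ time.
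\end{lemma}
\begin{proof}
For probes they are given by the list of cliques. For a non-probe $x$, we can
have $C_i\in Q(x)$ only if $i=f(p)$ for some $p\in N(x)$. Moreover,
\[
|C_i\cap N(x)|=|\{p\in N(x)\mid f(p)\le i\}|-|\{p\in N(x)\mid g(p)<i\}|.
\]
One radix sort orders the values $f(p),g(p)$ with $p\in N(x)$, for all $x$ at
once. A scan of the list for $x$ then evaluates this count at every candidate $i$
and compares it with $|C_i|$.
\end{proof}

\section{Finding a taut model of $G-N_S$}\label{sect:first}

\begin{definition}
A clique ordering is {\em good} if $C_i\subseteq N(x)$ whenever $x\in N'$ and
$\alpha(x)<i<\beta(x)$.
\end{definition}

We first find a good ordering and then turn it into a model.

\subsection{Binding constraints}

Give each $x\in N'$ an {\em anchor} $a(x)$. If $Q(x)\neq\emptyset$, let $a(x)=x$.
Otherwise, among the neighbors $p$ of $x$ that are nonadjacent to some other
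neighbor of $x$, let $a(x)$ be one that minimizes $|Q(p)|$. In any clique
ordering, the candidates are the neighbors with $g(p)<\beta(x)$ or
$f(p)>\alpha(x)$, so all anchors are found in linear time. In both cases
$Q(a(x))\neq\emptyset$. The {\em binding sets} are the at most $m$ sets
\[
Q(a(x))\cup Q(p), \qquad x\in N',\ p\in N(x).
\]

\begin{lemma}\label{lem:binding}
Suppose that $G$ has a model. Then some ordering of $\cC$ respects all the sets
$Q(v)$ and all the binding sets, and every such ordering is good.
\end{lemma}
\begin{proof}
Fix a model, and for $C\in\cC$ let $J_C=\bigcap_{p\in C}I_p$. By the Helly
property, $J_C$ is nonempty, and $I_v$ meets $J_C$ exactly when $C\in Q(v)$. The
intervals $J_C$ are pairwise disjoint by the maximality of the cliques. In their
left-to-right order, those that meet any given interval are consecutive. The
interval $I_v$ shows that $Q(v)$ is consecutive. The interval
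$I_{a(x)}\cup I_x\cup I_p$ shows the same for $Q(a(x))\cup Q(p)$, because
$a(x)=x$ or $Q(x)=\emptyset$.

Now let $C_1,\dots,C_k$ be any ordering that respects these sets. Let $x\in N'$,
$a=a(x)$ and $\alpha(x)<i<\beta(x)$, and choose $p,q\in N(x)$ with $g(p)<i<f(q)$.
The set $Q(p)\cup Q(a)\cup Q(q)$ is the union of two intersecting binding sets,
so it is consecutive and contains $C_i$. Hence $C_i\in Q(a)$. If $a=x$, we are
done.

Suppose that $a\neq x$, so that $I_x$ meets no $J_C$. Every neighbor of $x$ meets
both $I_x$ and some $J_C$. It therefore belongs to $D$ or $D'$, where $J_D$ and
$J_{D'}$ are nearest to $I_x$ on its left and right. (Both exist, since $N(x)$ is
not complete.) A neighbor in $D\cap D'$ is adjacent to all the other neighbors,
so each of $a,p,q$ lies in exactly one of $D,D'$. As $p$ and $q$ are nonadjacent,
one of them, call it $p'$, lies in the same one as $a$. In the left-to-right
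order, $Q(a)$ and $Q(p')$ both end at $D$ or both begin at $D'$. They are
therefore nested, and $Q(a)\subseteq Q(p')$ by the choice of $a$. Thus
$C_i\in Q(p')$, contrary to $g(p)<i<f(q)$.
\end{proof}

\subsection{Enforcing the constraints}

The binding sets may be too large to write out, but each is the union of two sets
that we have already listed.

\begin{lemma}\label{lem:pairs}
Let $\cA$ be a family of nonempty subsets of $X$, and let $t$ pairs of its
members be given by pointers. In $O(|X|+\|\cA\|+t)$ time we can find an ordering
that respects $\cA$ and the union of each pair, or determine that there is none.
\end{lemma}
\begin{proof}
Find an ordering that respects $\cA$, failing if there is none. Two members can
now be tested for intersection or containment in constant time. Discard the
intersecting pairs, whose unions are automatically consecutive. Assign each
remaining pair to its larger member, breaking ties arbitrarily, and call the
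other member a {\em partner} of the larger one.

For each $A$ that has partners, let $B_1$ be a smallest partner. If some partner
does not contain $B_1$, let $B_2$ be a smallest such partner. In a solution, each
partner lies immediately to the left or right of $A$, and partners on the same
side are nested. So every partner must contain $B_1$ or $B_2$, and we fail if
this is not so.

Otherwise add to $\cA$ just the sets $A\cup B_1$ and $A\cup B_2$, each of size at
most $2|A|$, and apply Theorem~\ref{thm:BL}. The omitted unions are implied: if a
partner $B$ contains $B_j$, then $A\cup B$ is the union of the intersecting
consecutive sets $A\cup B_j$ and $B$.
\end{proof}

\subsection{Placing the endpoints}

A clique ordering leaves open the order of the right endpoints of probes that end
at the same clique, and likewise for left endpoints. We settle it by counting the
non-probes that lead away from each probe. For $p\in P$, let
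\[
L(p)=\{x\in N(p)\cap N' \mid \alpha(x)<f(p)\},\qquad
R(p)=\{x\in N(p)\cap N' \mid \beta(x)>g(p)\},
\]
and put
\begin{equation}\label{eq:ends}
\ell(p)=3n\,f(p)-1-|L(p)|,\qquad r(p)=3n\,g(p)+1+|R(p)|.
\end{equation}
The offsets from the multiples of $3n$ lie between $1$ and $n$. Hence
$r(p)<\ell(q)$ if $g(p)<f(q)$, and $r(p)>\ell(q)$ otherwise. So the probes are
correctly represented, and no left endpoint equals a right endpoint. Give each
$x\in N'$ the interval~(\ref{eq:taut}).

\begin{lemma}\label{lem:formula}
If $G$ has a model and the clique ordering is good, then these intervals form a
taut model of $G-N_S$.
\end{lemma}
\begin{proof}
It remains only to show that $I_x$ misses $I_p$ when $x\in N'$ and $p$ is a probe
not adjacent to $x$. Let $(I'_v)$ be any model of $G$.

We claim that $g(p)\le\alpha(x)$ or $f(p)\ge\beta(x)$. By goodness, $p$ is in no
$C_i$ with $\alpha(x)<i<\beta(x)$. So if the claim fails, $p$ is in both
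$C_{\alpha(x)}$ and $C_{\beta(x)}$. Then $p$ is adjacent to the two nonadjacent
neighbors of $x$ that attain $\alpha(x)$ and $\beta(x)$. Both $I'_p$ and $I'_x$
contain the gap between these neighbors, so $p$ is adjacent to $x$, a
contradiction.

By symmetry, assume $g(p)\le\alpha(x)$. By~(\ref{eq:taut}), it suffices to show
that $r(p)<r(q)$ for every $q\in N(x)$. This is clear if $g(p)<g(q)$. Otherwise
$g(p)=g(q)=\alpha(x)$; call this index $i$. Since $x\in R(q)\setminus R(p)$, it
suffices by~(\ref{eq:ends}) to show that $R(p)\subseteq R(q)$.

Suppose that $y\in R(p)\setminus R(q)$. Then $y$ is adjacent to $p$ but not to
$q$. Each $z\in\{x,y\}$ satisfies $\alpha(z)\le i<\beta(z)$, and so has a
neighbor $u_z$ with $f(u_z)=i+1$. This is the definition of $\beta(z)$ if
$\beta(z)=i+1$, and otherwise it follows from $C_{i+1}\subseteq N(z)$. Now $p$
and $q$ end at $C_i$, while $u_x$ and $u_y$ begin at $C_{i+1}$. Thus
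$I'_p\cup I'_q$ and $I'_{u_x}\cup I'_{u_y}$ are two disjoint intervals. Each of
$I'_x$ and $I'_y$ meets both, so each contains the end of $I'_p\cup I'_q$ that
faces the other interval. That point lies in $I'_p$ or in $I'_q$. Hence $x$ is
adjacent to $p$, or $y$ is adjacent to $q$, a contradiction.
\end{proof}

\begin{algorithm}\label{alg:first}
Find a taut model of $G-N_S$, or reject $G$.
\begin{enumerate}
\item Find a clique ordering by Theorem~\ref{thm:BL}, rejecting if $G[P]$ is not
an interval graph. Compute $N_S$, the sets $Q(v)$ and the anchors.
\item Use Lemma~\ref{lem:pairs} to reorder $\cC$ so that the nonempty sets $Q(v)$
and the binding sets are consecutive. Reject if this is impossible.
\item For the new ordering, compute the intervals~(\ref{eq:ends})
and~(\ref{eq:taut}). Return them if they form a model of $G-N_S$, and reject
otherwise.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:first}
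Algorithm~\ref{alg:first} takes $O(n+m)$ time. It returns a taut model of
$G-N_S$, or rejects a graph that has no model.
\end{lemma}
\begin{proof}
Any model it returns is taut by construction. If $G$ has a model, it does not
reject, by Lemmas~\ref{lem:binding} and~\ref{lem:formula}. The first two steps
take linear time by Lemmas~\ref{lem:Q} and~\ref{lem:pairs}. The third needs a few
scans of the edges and one check of a proposed model.
\end{proof}

\section{The consecutive-ones probe matrix problem}\label{sect:probeMatrix}

Let $Y$ be a nonempty subset of $X$, let $\cA$ be a family of subsets of $X$, and
let $\cB$ be a family of subsets of $Y$. We seek an ordering of $X$ that respects
$\cA$ and whose restriction to $Y$ respects $\cB$. This is the consecutive-ones
probe matrix problem of~\cite{MN15}, stated for sets. We solve it as McConnell
and Nussbaum do, by writing down the constraints that the PQ tree of $\cA$
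imposes on $Y$. They bound the size of these constraints using results
of~\cite{MPT98}. The next lemma gives a direct bound.

\begin{lemma}\label{lem:size}
If a PQ tree admits exactly the orderings of $X$ that respect $\cA$, then its
nodes have total size at most $2|X|+2\|\cA\|$.
\end{lemma}
\begin{proof}
Fix an admitted ordering. If $A\in\cA$ meets a node, then one of the two contains
the other. Otherwise $A$ would contain exactly one end of the node, as well as
the element just beyond that end, and mirroring the node's subtree would break
$A$.

Let a node $\mu$ have parent $\nu$ and grandparent $\omega$. We claim that
$\mu\subset A\subset\omega$, with both inclusions strict, for some $A\in\cA$. If
not, every member of $\cA$ lies in $\mu$, lies in $\omega\setminus\mu$, contains
$\omega$, or misses $\omega$. Moving $\mu$ to either end of $\omega$ then keeps
all members consecutive. But one of these two moves breaks $\nu$, which is
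consecutive in every admitted ordering. This proves the claim.

So every two steps on the path from a leaf to the root yield a new member of
$\cA$ containing that leaf. A leaf that lies in $d$ members therefore lies in at
most $2d+2$ nodes. Sum over the leaves.
\end{proof}

\begin{lemma}\label{lem:probeMatrix}
In $O(|X|+\|\cA\|+\|\cB\|)$ time we can solve the problem, or determine that it
has no solution.
\end{lemma}
\begin{proof}
Build the PQ tree $T$ of $\cA$, failing if there is none. Call a node {\em live}
if it meets $Y$. Let $\cA'$ consist of the sets $\mu\cap Y$ for live nodes $\mu$,
and the sets $(\mu\cup\mu')\cap Y$ where $\mu,\mu'$ are successive among the live
children of a Q node. By Lemma~\ref{lem:size}, $\cA'$ can be listed in linear
time. The restriction to $Y$ of any admitted ordering respects $\cA'$. So we
apply Theorem~\ref{thm:BL} to $\cA'\cup\cB$, and fail if no ordering of $Y$
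respects it.

Otherwise let $\tau$ be such an ordering. The live children of each node occupy
disjoint blocks of $\tau$. At a Q node, successive live children have adjacent
blocks, so they occur in their given order or its reverse. We can therefore
rearrange $T$ so that the live children of every node follow $\tau$. This takes
linear time: label each live node with the position in $\tau$ of one of its
leaves, and radix sort the nodes by parent and label. The resulting leaf order
respects $\cA$ and restricts to $\tau$.
\end{proof}

\section{Finding a model of $G$}\label{sect:second}

Suppose that Algorithm~\ref{alg:first} has returned a taut model, and let $\cK$
be the set of cliques of $G^*$. Form an instance of the problem of
Section~\ref{sect:probeMatrix} with $X=\cK\cup N_S$ and $Y=\cK$, whose families
$\cA$ and $\cB$ consist, respectively, of the sets
\begin{align*}
A_p&=\{K\in\cK\mid p\in K\}\cup(N(p)\cap N_S) &&\text{for } p\in P,\\
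B_x&=\{K\in\cK\mid x\in K\} &&\text{for } x\in N'.
\end{align*}

\begin{lemma}\label{lem:second}
If $G$ has a model, then this instance has a solution. Conversely, a solution
yields a model of $G$ in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Take a model of $G$ as in Lemma~\ref{lem:taut}. By Lemma~\ref{lem:enhanced} and
the Helly property, each $K\in\cK$ has a point that is covered, among the
vertices of $G-N_S$, by exactly those of $K$. For $s\in N_S$, the intervals of
$N[s]$ have a common point, and the probes covering it are exactly those of
$N(s)$. Order $X$ by these points, breaking ties arbitrarily. Then $A_p$ consists
of the elements of $X$ whose points lie in $I_p$, and $B_x$ consists of the
elements of $\cK$ whose points lie in $I_x$. So the ordering is a solution.

Conversely, place the elements of $X$ at $1,\dots,|X|$ in the order of a
solution. Let $I_p$ and $I_x$ be the smallest intervals containing $A_p$ and
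$B_x$, and for $s\in N_S$ let $I_s$ be the position of $s$. The elements in $I_p$
are exactly those of $A_p$, and the cliques in $I_x$ are exactly those of $B_x$.
Every edge of $G$ either lies in a clique of $G^*$ or joins a probe $p$ to some
$s\in A_p\cap N_S$. In both cases it joins intersecting intervals.

Now suppose that $I_p$ meets $I_v$, where $p$ is a probe and $v\neq p$. Recall
that $p$ has the same neighbors in $G^*$ as in $G-N_S$.
\begin{itemize}
\item If $v\in N_S$, then $v\in A_p$, so $v$ is adjacent to $p$.
\item If $v\in P$, then $A_p$ meets $A_v$. So $p$ and $v$ lie in a common clique
of $G^*$, or in the neighborhood of a simplicial non-probe, and they are
adjacent.
\item If $v\in N'$, take a clique $K\in A_p$. Either $K$ lies in $I_v$, or $I_p$
contains an end of $I_v$, which is the position of a clique. In both cases some
clique lies in $I_p\cap I_v$. It contains $p$ and $v$, so they are adjacent.
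\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[McConnell and Nussbaum]\label{thm:main}
Let $G$ be a graph whose vertices are partitioned into a set $P$ and an
independent set $N$. In $O(n+m)$ time one can decide whether $G$ has a probe
interval model with probes $P$ and non-probes $N$, and construct one if it does.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:first}. If it does not reject, list $\cK$ by
Lemma~\ref{lem:enhanced} and form the instance above, which has size $O(n+m)$.
Solve it by Lemma~\ref{lem:probeMatrix}. Reject if it has no solution, and
otherwise return the model given by Lemma~\ref{lem:second}. Correctness and the
time bound follow from Lemma~\ref{lem:first} and these three lemmas.
\end{proof}

In~\cite{MN15} a model is written as a sparse 0-1 matrix with one row for each
vertex. To obtain this form, merge each maximal run of positions covered by the
same probes into one column. This changes no intersection that involves a probe.
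Between two successive columns some probe starts or stops, and every vertex that
occupies both columns is a neighbor of that probe. The matrix therefore has at
most $n+2\sum_{p\in P}|N(p)|$ ones, and can also be written in $O(n+m)$ time.

\end{document}
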